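\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Set-up}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hl}{\widehat{\lambda}}
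\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}

\title{\textbf{On the anticanonical Iitaka inequality for fibrations with arbitrary geometric fibres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Iitaka-type inequality for anticanonical divisors in characteristic $p>0$, imposing conditions on the singularities of the total space only. We prove it in every dimension and every characteristic when the target is a curve or is not uniruled, even if the general fibre is non-normal or non-reduced. Conversely, it fails over some generically finite cover of any uniruled variety of dimension at least two. For klt threefolds, the statement known in characteristic $0$ holds if and only if $p\geq 5$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Iitaka's conjecture $C_{n,m}$ bounds the Kodaira dimension of a fibred variety from below in terms of the base and the general fibre. For anticanonical divisors, Chang found a bound in the opposite direction.

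\begin{theorem}[{$C_{n,m}^-$, \cite[Theorems 1.1 and 4.1]{Cha}}]\label{t-chang}
In characteristic $0$, let $(X,\Delta)$ be a projective klt pair and let $f\colon X\to Z$ be a fibration onto a $\Q$-Gorenstein variety, with general fibre $\Phi$. If the stable base locus of $L:=-(K_X+\Delta)$ does not dominate $Z$, then
\[
\kappa(X,L)\leq\kappa(\Phi,L|_\Phi)+\kappa(Z,-K_Z).
\]
\end{theorem}

In characteristic $p>0$, the general fibre can be very singular even when $X$ is smooth, and the published versions of $C_{n,m}^-$ exclude this by hypothesis. Building on \cite{EG}, Benozzo \cite{Ben} proved $C_{n,1}^-$, as well as $C_{3,m}^-$ for $p\geq5$, when $\Phi$ is regular and $(\Phi,\Delta_\Phi)$ is strongly $F$-regular. She also requires the denominators of $\Delta$, and the multiple of $L$ whose base locus is vertical, to be prime to $p$. Benozzo, Brivio and Chang \cite{BBC} treated bases of any dimension under a global $F$-splitting condition on $\Phi$.

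Bad fibres do no harm in the study of maps to abelian varieties. For strongly $F$-regular pairs with $L$ nef of index prime to $p$, Ejiri and Patakfalvi \cite{EP} showed that the Albanese morphism is surjective, and Fan and Zhang \cite{FZ} showed that it becomes locally trivial after an isogeny. This suggests asking for which bases $C_{n,m}^-$ holds with no assumption on $\Phi$.

Below, $X_\eta$ is the scheme-theoretic generic fibre. Its local rings are local rings of $X$, so condition $(i)$ concerns the total space only. For instance, it holds whenever $X$ is smooth and $\Delta=0$. The restricted base locus $\B_-(L)$ is contained in the stable base locus, and it is empty if $L$ is nef.

\begin{theorem}[$C_{n,1}^-$, and $C_{n,m}^-$ over non-uniruled bases]\label{t-main}
Over a perfect field of characteristic $p>0$, let $(X,\Delta)$ be a projective pair, let $f\colon X\to Z$ be a fibration onto a $\Q$-Gorenstein variety, and let $L:=-(K_X+\Delta)$. Suppose that:
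\begin{itemize}
\item[(i)] $(X_\eta,\Delta_\eta)$ is strongly $F$-regular, or it is klt and has a log resolution;
\item[(ii)] $\B_-(L)$ does not meet $X_\eta$;
\item[(iii)] $Z$ is a curve, or $Z$ is not uniruled.
\end{itemize}
Then
\[
\kappa(X,L)\leq\kappa(X_\eta,L_\eta)+\kappa(Z,-K_Z).\tag{$*$}\label{e-main}
\]
If $Z$ is not uniruled, then $K_Z\sim_\Q0$, and equality holds provided that the stable base locus of $L$ does not dominate $Z$.
\end{theorem}

The fibration may be inseparable, and no index is required to be prime to $p$. Since $\kappa(X_\eta,L_\eta)\leq\kappa(\Phi,L|_\Phi)$, the case of curves contains the theorem $C_{n,1}^-$ of \cite{Ben}. The assertion on $K_Z$ is an analogue of a theorem of Q.~Zhang \cite{Zha} in characteristic $0$.

Log resolutions exist in dimension at most three \cite{CP,CJS}, so in relative dimension at most three condition $(i)$ just says that $(X_\eta,\Delta_\eta)$ is klt. In higher relative dimension we do not prove the theorem for klt pairs without one of the two assumptions in $(i)$.

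We can now remove the hypothesis on the fibres from $C_{3,m}^-$ as well.

\begin{theorem}[$C_{3,m}^-$ and $C_{n,n-1}^-$]\label{t-three}
Over a perfect field of characteristic $p>0$, let $(X,\Delta)$ be a projective pair and let $f\colon X\to Z$ be a fibration onto a $\Q$-Gorenstein variety. Suppose that $(X_\eta,\Delta_\eta)$ is klt and that the stable base locus of $L:=-(K_X+\Delta)$ does not dominate $Z$. Then \eqref{e-main} holds in the following cases:
\begin{itemize}
\item[(a)] $\dim X\leq4$ and $\dim Z=1$;
\item[(b)] $\dim Z=\dim X-1$, $p\geq5$, and every component of $\Delta$ that dominates $Z$ has coefficient $>2/p$.
\end{itemize}
In particular, Theorem \ref{t-chang} holds for klt threefolds with $\Delta=0$ when $p\geq5$.
\end{theorem}

Counterexamples of dimension $7$ in characteristics $2$ and $3$ are given in \cite{Ben}. They are singular, and klt examples are obtained there assuming resolution and the minimal model program in dimension $7$. We find smooth ones in dimension $3$, the smallest possible.

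\begin{theorem}\label{t-counter}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{itemize}
\item[(a)] There is a fibration from a smooth projective threefold $X$ onto a smooth ruled surface $Z$ for which Theorem \ref{t-chang} fails. Here $\Delta=0$ if $p\leq3$, and $\Delta$ is $2/p$ times a smooth divisor if $p\geq5$.
\item[(b)] Every uniruled variety $Z_0$ of dimension at least $2$ admits a dominant generically finite map $Z\dashrightarrow Z_0$ from a smooth projective variety $Z$ with the following property. There is a fibration $(X,\Delta)\to Z$ that satisfies $(i)$ and $(ii)$ of Theorem \ref{t-main} but not \eqref{e-main}.
\end{itemize}
\end{theorem}

So both numerical bounds in Theorem \ref{t-three}$(b)$ are optimal. Moreover, the class of bases in Theorem \ref{t-main} is the largest possible among classes in which every generically finite cover of a member of dimension at least two is again a member.

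As in \cite{EP}, we prove Theorem \ref{t-main} using the Frobenius trace of $X$ instead of that of the fibres. The main point is that, when $Z$ is not uniruled, $p^{-e}$-linear maps of sheaves on $Z$ respect the strong Harder--Narasimhan filtrations up to an error $O(p^{-e})$. As in \cite{CoP,XZ}, these filtrations define a filtration of a section ring of $X_\eta$. From it we extract a valuation compatible with the trace, and $(i)$ forces this valuation to be trivial. This bounds the slopes of $f_*\cO_X(-lK_X)$ and shows that $K_Z\equiv0$. A height argument then gives $K_Z\sim_\Q0$.

\section{Preliminaries}

\subsubsection*{Notations}
\begin{itemize}
\item A fibration is a morphism $f\colon X\to Z$ of normal projective varieties with $f_*\cO_X=\cO_Z$. In the theorems above we assume $0<\dim Z<\dim X$. The field $\K:=k(Z)$ is algebraically closed in $k(X)$. Its perfect closure is denoted by $\K_\infty$.
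\item In a pair $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\Q$-divisor, and $K_X+\Delta$ is $\Q$-Cartier.
\item We write $\B(L)$ for the stable base locus and $\B_-(L):=\bigcup_{\varepsilon\in\Q_{>0}}\B(L+\varepsilon A)$, where $A$ is any ample divisor.
\item When it is not $-\infty$, the Iitaka dimension $\kappa(X_\eta,L_\eta)$ is one less than the transcendence degree over $\K$ of the section ring. In particular we have Easy Additivity: $\kappa(X,L)\leq\kappa(X_\eta,L_\eta)+\dim Z$.
\item Uniruledness is tested over $\overline k$, and inseparable unirulings are allowed.
\item We always write $q=p^e$.
\end{itemize}

Extending the perfect ground field induces a separable extension of $\K$. It therefore preserves regularity and strong $F$-regularity, as well as base loci and Iitaka dimensions. After such an extension and the choice of a connected component, \emph{we assume in Sections 1--4 that $k$ is algebraically closed and uncountable}.

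\subsection{Singularities}

\begin{definition}
A normal $F$-finite scheme $Y$ with an effective $\Q$-divisor $\Theta$ is \textbf{strongly $F$-regular} if, at every point and for every effective divisor $G$, the map $\cO_Y\to F^e_*\cO_Y(\lceil(q-1)\Theta\rceil+G)$ splits for some $e>0$.
\end{definition}

\begin{remark}\label{r-model}
Simple normal crossing pairs with coefficients in $[0,1)$ are strongly $F$-regular. So, in both cases of Theorem \ref{t-main}$(i)$, there is a proper birational morphism $\sigma\colon Y\to X_\eta$ from a normal scheme such that $(Y,\Delta_Y^+)$ is strongly $F$-regular. Here $K_Y+\Delta_Y=\sigma^*(K_X+\Delta)$, and $\Delta_Y^+$ is the positive part of $\Delta_Y$. This is the only consequence of $(i)$ that we use.
\end{remark}

Let $x_1,\dots,x_n$ be a separating transcendence basis of $E:=k(X)$ over $k$. On every normal model $Y$ of $E$, we take $K_Y$ to be the divisor of $\bigwedge_i dx_i/x_i$. The monomials $x^I$ with $I\in\{0,\dots,q-1\}^n$ form a basis of $E$ over $E^q$, and the $e$-th iterate of the Frobenius trace is
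\[
\phi^e\colon E\to E,\qquad \sum_I a_I^qx^I\mapsto a_0.
\]
By duality, the local homomorphisms $F^e_*\cO_Y(G)\to\cO_Y$ are the maps $\phi^e(\xi\,\cdot\,)$ with $\Div\xi+(1-q)K_Y\geq G$. In particular, for every Weil divisor $D$ on $X$ we have
\begin{equation}\label{e-trace}
\phi^e\colon F^e_*\cO_X((1-q)K_X+qD)\to\cO_X(D).
\end{equation}

\subsection{Non-uniruled Varieties}

A projective variety is not uniruled if and only if no rational curve passes through a very general point \cite[IV.1.3]{Kol}.

\begin{theorem}[{Miyaoka--Mori, \cite[II.5.8]{Kol}}]\label{t-MM}
Let $V$ be a projective variety, $M$ a nef divisor, and $\Gamma$ an irreducible projective curve in the smooth locus of $V$ with $K_V\cdot\Gamma<0$. Then every point of $\Gamma$ lies on a rational curve $R$ with $M\cdot R\leq2\dim V\,(M\cdot\Gamma)/(-K_V\cdot\Gamma)$.
\end{theorem}

For strongly $F$-regular varieties of index prime to $p$, the next statement is contained in \cite{FZ}. We need it without any assumption on the singularities.

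\begin{proposition}\label{p-torsion}
Let $Z$ be a normal projective $\Q$-Gorenstein variety that is not uniruled. If $K_Z\equiv0$, then $K_Z\sim_\Q0$.
\end{proposition}

\begin{proof}
We may assume that $d:=\dim Z\geq2$. A multiple of $K_Z$ defines a point $P$ of the abelian variety $J:=\Pic^0(Z)_{\mathrm{red}}$. Suppose that $P$ is not torsion.

Both $Z$ and $P$ are defined over the function field of a normal projective variety $B$ over $\overline{\mathbb F}_p$, necessarily of positive dimension. A point of N\'eron--Tate height zero has a multiple coming from an $\overline{\mathbb F}_p$-point of the trace of $J$ \cite[\S9]{Con}, so it is torsion. Thus $P$ has positive height. Restricting to the generic complete intersection curve in $B$ and extending the constants do not change the height. So we may assume that $Z$ and $P$ are defined over $k_0(S)$ and that $P$ has positive height, where $S$ is a smooth projective curve over an uncountable algebraically closed field $k_0$. After a finite cover, $S$ has positive genus.

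Let $\cZ\to S$ be a normal projective model of $Z$. Its rational curves lie in fibres, so $\cZ$ is not uniruled. By \cite{Lip}, each of its finitely many singular points of codimension $2$ is resolved by blowing up an ideal primary to that point. This gives a projective birational morphism $\cZ'\to\cZ$ that is an isomorphism over the smooth locus, with $\cZ'$ smooth away from the preimage of a closed subset of codimension at least $3$.

Let $\Sigma\subseteq\cZ$ be the surface cut out by $d-1$ very general hyperplanes. It avoids this closed subset and contains a very general point of $\cZ$. By Bertini's theorem on a normal closed fibre of $\cZ\to S$, the generic fibre $C$ of $\Sigma\to S$ is a smooth complete intersection curve in the smooth locus of $Z$. Let $\Sigma'$ be a resolution of the strict transform of $\Sigma$. It maps to the smooth locus of $\cZ'$, and we let $D$ be the pullback of $K_{\cZ'}$.

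Theorem \ref{t-MM}, applied to very general very ample curves on $\Sigma'$, shows that $D$ is pseudoeffective. Moreover, $D|_C=K_Z|_C$ has degree zero. Hence the negative part of the Zariski decomposition of $D$ is vertical, and by the Hodge index theorem its positive part is numerically a multiple of a fibre. It follows that a multiple of $P|_C$ comes from $\Pic^0(\Sigma')(k_0)$. So $P|_C$ has height zero in the Jacobian of $C$.

Finally, $J\to\Pic^0(C)$ has finite kernel. Otherwise, a non-zero abelian subvariety of the kernel would give a non-constant morphism from $Z$ to its dual that contracts $C$, which is impossible for a complete intersection of ample divisors. Thus $P$ has height zero, a contradiction.
\end{proof}

\subsection{Slopes}\label{ss-slopes}

Let $Z$ be a normal projective variety of dimension $d$. Fix a numerically non-trivial product $\alpha=H_1\cdots H_{d-1}$ of base point free divisors. By a \textbf{cover} in Sections 1--3 we mean the normalisation $\pi\colon W\to Z$ of $Z$ in a finite subextension of $\K_\infty/\K$. For a Weil divisor $D$ on $W$, set
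\[
\deg D:=(\pi_*D\cdot\alpha)/\deg\pi.
\]
With this normalisation, slopes are invariant under pullback. When we speak of slopes, we ignore torsion and closed subsets of codimension at least $2$.

A sheaf is \textbf{strongly semistable} if all its Frobenius pullbacks are semistable. By \cite[Theorems 2.7 and 6.1]{Lan}, every sheaf has a Frobenius pullback whose Harder--Narasimhan factors are strongly semistable, and tensor products of strongly semistable sheaves are strongly semistable. These results are stated for nef polarisations on smooth varieties. They carry over to $Z$ through a generically \'etale alteration \cite{dJ}, since Harder--Narasimhan filtrations commute with separable pullback.

Let $\cG$ be a coherent sheaf on a cover $W$. We obtain a filtration of $\cG_\infty:=\cG\otimes_{\cO_W}\K_\infty$ by the subspaces $\cG^{\geq t}$ made of the factors of slope at least $t$. Set
\[
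\lambda(y):=\sup\{t\mid y\in\cG^{\geq t}\},\qquad y\in\cG_\infty.
\]
This is finite for $y\neq0$. Let $\mu^+(\cG)$ and $\mu^-(\cG)$ be the largest and the smallest slope, so that $\mu^-(\cG^\vee)=-\mu^+(\cG)$. The following properties are formal consequences of the two results above.
\begin{itemize}
\item Homomorphisms of sheaves do not decrease $\lambda$. Also, $\mu^-$ of an extension is at least the minimum of $\mu^-$ of its two terms.
\item We have $\lambda(y\otimes y')\geq\lambda(y)+\lambda(y')$, with equality if one of the sheaves has rank one.
\item If $y\in\cG_\infty$ and $y'\in\cG^\vee_\infty$ satisfy $\lambda(y)+\lambda(y')>0$, then $\langle y,y'\rangle=0$.
\end{itemize}

\section{Slopes and the Frobenius Trace}

In this section, we measure the failure of the above filtration to be defined over $\K$. Differentiating a filtration that does not descend is a classical idea, see \cite{MR,Lan}. We combine it with duality on the smallest cover where the filtration is defined.

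Let $\cG$ be a torsion-free sheaf on $Z$. Its filtration is a closed point of a flag variety of $\cG_\eta$. The residue field of this point determines a cover $\pi\colon W\to Z$, which we call the \textbf{cover of definition} of $\cG$. Let
\[
\delta:=\deg K_Z-\deg K_W,
\]
and let $\gamma>0$ be the smallest difference between two slopes of $\cG$. If there is only one slope, then $W=Z$ and we set $\gamma:=1$. A $\K$-linear map $\tau\colon\K_\infty\to\K$ induces a map $\cG_\infty\to\cG_\eta$, which we also call $\tau$.

\begin{lemma}\label{l-flag}
Let $y\in\cG_\infty$ and $t\in\R$.
\begin{itemize}
\item[(a)] We have $\lambda(\tau(y))\geq\lambda(y)-\delta$.
\item[(b)] If $\lambda(y)>t+\delta-\gamma$, then $\lambda(\tau(ay)-a\tau(y))>t$ for all $a\in k(W)$.
\item[(c)] If $W\neq Z$, then $\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
After removing a subset of codimension at least $2$, the varieties $Z$ and $W$ are smooth and the filtration is a flag of subbundles of $\pi^*\cG$. It defines a map from $W$ to the flag bundle of $\cG$, which is a closed immersion over $\eta$. The pullback of the relative cotangent bundle of the flag bundle is filtered by the sheaves $(\mathrm{gr}^{u})^\vee\otimes\mathrm{gr}^{u'}$ with $u'>u$. It maps generically onto $\Omega_{W/Z}$, so $\mu^-(\Omega_{W/Z})\geq\gamma$.

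Let $\cI\subseteq\cO_W\otimes_{\cO_Z}\cO_W$ be the ideal of the diagonal, which is nilpotent. Since $\cI^j/\cI^{j+1}$ is a quotient of $\Omega_{W/Z}^{\otimes j}$, we have $\mu^-(\cI^j/\cI^{j+1})\geq j\gamma$. For a vector bundle $\cN$ on $W$, the $\cI$-adic filtration of $\pi^*\pi_*\cN$ has factors $\cN\otimes\cI^j/\cI^{j+1}$. Therefore
\begin{equation}\label{e-push}
\mu^-(\pi_*\cN)\geq\mu^-(\cN),\qquad\mu^-(\cI\cdot\pi^*\pi_*\cN)\geq\mu^-(\cN)+\gamma.
\end{equation}

Now let $\cQ$ be a vector bundle on $W$ and take $\cN:=\cQ^\vee\otimes\omega_{W/Z}$. Then $\mu^-(\cN)=-\mu^+(\cQ)-\delta$. By duality, $\pi_*\cN$ is dual to $\pi_*\cQ$, and multiplication by elements of $\cO_W$ is self-adjoint for this pairing. So \eqref{e-push} shows that, for $z\in(\pi_*\cQ)_\infty=\cQ_\eta\otimes_\K\K_\infty$,
\begin{align}
\lambda(z)>\mu^+(\cQ)+\delta\quad&\Longrightarrow\quad z=0,\label{e-zero}\\
\lambda(z)>\mu^+(\cQ)+\delta-\gamma\quad&\Longrightarrow\quad(a\otimes1-1\otimes a)z=0\text{ for all }a\in k(W).\label{e-socle}
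\end{align}

Suppose that $\cQ$ is a quotient of $\pi^*\cG$, and let $z$ be the image of $y\neq0$ under $\cG\to\pi_*\cQ$. Then $\lambda(z)\geq\lambda(y)$, and $(1\otimes\tau)(z)$ is the class of $\tau(y)$ in $\cQ_\eta$.

For $(a)$, let $\cQ$ be the quotient made of the factors of slope $<\lambda(y)-\delta$. Then $z=0$ by \eqref{e-zero}, so the class of $\tau(y)$ vanishes.

For $(b)$, let $\cQ$ be the quotient made of the factors of slope $\leq t$. Applying $1\otimes\tau$ to \eqref{e-socle} shows that the class of $a\tau(y)-\tau(ay)$ vanishes.

For $(c)$, take $\cQ=\cO_W$ and $z=a\otimes1-1\otimes a$ with $a\in k(W)\setminus\K$. Then $z\neq0$, so $\gamma\leq\lambda(z)\leq\delta$ by \eqref{e-push} and \eqref{e-zero}.
\end{proof}

\begin{proposition}\label{p-cartier}
Let $\psi\colon F^e_*\cE\to\cG$ be a homomorphism of torsion-free sheaves on $Z$, and let $s\in\cE_\eta$. Then $\psi(s)=\tau(y)$ for some $\K$-linear $\tau\colon\K_\infty\to\K$ and some $y\in\cG_\infty$ with
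\[
q\lambda(y)\geq\lambda(s)+(q-1)\deg K_Z.
\]
If the cover of definition $W$ of $\cG$ satisfies $\deg K_W\geq0$, then
\[
q\lambda(\psi(s))\geq\lambda(s)-\deg K_Z.
\]
In both inequalities, $\lambda(s)$ is computed in $\cE$.
\end{proposition}

\begin{proof}
Regard $F^e$ as the cover $\rho\colon Z_e\to Z$ with function field $\K^{1/q}$, and let $\cE_e$ be the copy of $\cE$ on $Z_e$. The slopes of $\cE_e$ are those of $\cE$ divided by $q$, and $\deg\omega_{Z_e/Z}=\frac{1-q}{q}\deg K_Z$. By duality, $\psi$ corresponds to a linear map $\cE_e\to\rho^*\cG\otimes\omega_{Z_e/Z}$ in codimension one.

The generic stalk $\mathrm{Hom}_\K(\K^{1/q},\K)$ of $\omega_{Z_e/Z}$ is generated by one element $\tau$, which we extend $\K$-linearly to $\K_\infty$. Write the image of $s$ as $y\otimes\tau$. Then $\psi(s)=\tau(y)$ and $\lambda(y)+\deg\omega_{Z_e/Z}\geq\lambda(s)/q$. This is the first claim. The second follows from Lemma \ref{l-flag}$(a)$, because $\delta\leq\deg K_Z$.
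\end{proof}

Non-uniruledness gives the required sign. We allow a relative situation, in which $T$ may be a point.

\begin{lemma}\label{l-nonneg}
Let $g\colon Z\to T$ be a fibration with $r:=\dim T<d$, such that no rational curve contracted by $g$ passes through a very general point of $Z$. Let $\alpha=(g^*H_T)^r\cdot H_1\cdots H_{d-r-1}$, with $H_T$ and the $H_i$ very ample. Then $\deg K_W\geq0$ for every cover $W$.
\end{lemma}

\begin{proof}
Very general members of the pullbacks of these linear systems meet in a curve contained in the smooth locus of $W$. Each component of this curve is contracted over $T$ and contains a very general point of $W$. If $\deg K_W<0$, then $K_W$ is negative on some component. Theorem \ref{t-MM}, with $M$ the pullback of $H_T$, gives a rational curve contracted over $T$ through a very general point. Its image in $Z$ contradicts the assumption.
\end{proof}

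\section{Proof of \texorpdfstring{$C_{n,m}^-$}{Cnm-} over Non-uniruled Bases}

Throughout this section, we make the following assumptions.

\begin{setup}\label{setup}
Let $f\colon X\to Z$ be a fibration, let $(X,\Delta)$ be a pair of dimension $n$, and let $L:=-(K_X+\Delta)$. Fix a class $\alpha$ as in Subsection \ref{ss-slopes} and set $\beta:=\deg K_Z$. Suppose that:
\begin{itemize}
\item[(i)] there is a model $\sigma\colon Y\to X_\eta$ as in Remark \ref{r-model};
\item[(ii)] $\B_-(L)$ does not meet $X_\eta$;
\item[(iii)] $\deg K_W\geq0$ for every cover $W$ of $Z$; in particular, $\beta\geq0$.
\end{itemize}
\end{setup}

For a Weil divisor $D$ on $X$, view $H^0(X_\eta,D)$ as a subspace of $E=k(X)$, and let $\lambda_D$ be the function $\lambda$ of the sheaf $f_*\cO_X(D)$. It is non-decreasing in $D$, it is non-negative on $H^0(X,D)$, and $\lambda_{D+D'}(ss')\geq\lambda_D(s)+\lambda_{D'}(s')$. Applying Proposition \ref{p-cartier} to the pushforward of \eqref{e-trace}, we get
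\begin{equation}\label{e-key}
q\lambda_D(\phi^e(s))\geq\lambda_{(1-q)K_X+qD}(s)-\beta.
\end{equation}

We call an ample Cartier divisor $A$ \textbf{large} if $A\geq\pm K_X$, $A\geq\pm L$ and $A\geq\pm\Div x_i$ for all $i$, as $\Q$-divisors. Fix a large $A$. Let $R_m:=H^0(X_\eta,mA)$ and $\lambda_m:=\lambda_{mA}$. The ring $R:=\bigcup_mR_m$ has fraction field $E$, and it contains $\K$ and all $x_i^{\pm1}$. For $s\in R_m$, set
\[
\hl_m(s):=\lim_{l\to\infty}\frac{\lambda_{lm}(s^l)}{l}=\sup_l\frac{\lambda_{lm}(s^l)}{l}.
\]
We have $\phi^e(s^q)=s$ and $(1-q)K_X+q(m+1)A\geq qmA$. So \eqref{e-key} gives $q\lambda_{m+1}(s)\geq\lambda_{qm}(s^q)-\beta$, and in the limit
\begin{equation}\label{e-shift}
\lambda_m(s)\leq\hl_m(s)\leq\lambda_{m+1}(s).
\end{equation}
In particular, $c=c(A):=\hl_1(1)$ is a non-negative real number.

Assumption $(ii)$ is used through the following sections. Given $\varepsilon\in\Q_{>0}$ and a point $\zeta\in X_\eta$, choose $N>0$ such that $N(L+\varepsilon A)$ is Cartier and has a global section $\vartheta\in E$ that does not vanish at $\zeta$. Since $-L\leq A$ and $L\leq-K_X$, we have
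\begin{equation}\label{e-theta}
\theta_q:=\vartheta^{\lfloor(q-1)/N\rfloor}\in H^0(X,(1-q)K_X+j_qA),\qquad j_q:=N+\lceil\varepsilon q\rceil.
\end{equation}

\begin{proposition}\label{p-upper}
In Set-up \ref{setup}, let $A$ be a large divisor. Then $\hl_m(s)\leq mc$ for all $m>0$ and all non-zero $s\in R_m$.
\end{proposition}

\begin{proof}
For $s\in R$, the sequence $\hl_m(s)-mc$ is non-decreasing. Let $w(s)\in\R\cup\{+\infty\}$ be its limit. We have to show that $w\leq0$ on $R\setminus\{0\}$.

\emph{Step 1: properties of $w$.} Consider the functions $v\colon R\to\R\cup\{+\infty\}$ with $v(0)=+\infty$ and $v(1)=0$ such that
\[
v(s+s')\geq\min\{v(s),v(s')\},\qquad v(ss')\geq v(s)+v(s'),\qquad v(s^l)=lv(s),
\]
and such that, for all $e>0$, $j\geq0$, $\theta\in H^0(X,(1-q)K_X+jA)$ and $s\in R$,
\begin{equation}\label{e-compatible}
q\,v(\phi^e(\theta s))\geq v(s)-(j+1)c-\beta.
\end{equation}
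We claim that $w$ is such a function. The first conditions follow from the definition of $\hl_m$, using the binomial formula for sums. For $m\gg0$, \eqref{e-key} and \eqref{e-shift} give
\[
q\,\hl_m(\phi^e(\theta s))\geq\lambda_{qm-j}(s)-\beta\geq\hl_{qm-j-1}(s)-\beta.
\]
Subtracting $qmc$ and letting $m\to\infty$, we obtain \eqref{e-compatible}.

\emph{Step 2: construction of a valuation.} We adapt the proof that a Berkovich spectrum is non-empty \cite[Theorem 1.2.1]{Ber}. All the conditions above pass to suprema of chains. By Zorn's lemma, there is a maximal such function $v\geq w$.

We first show that $v(s)$ is finite for $s\neq0$. As $s$ is algebraic over $k(x_1,\dots,x_n)$, it divides in $R$ a non-zero polynomial in the $x_i$. Hence it divides a Laurent polynomial $P$ with constant term $1$. For $q\gg0$ we have $\phi^e(P)=1$, so \eqref{e-compatible} with $\theta=1$ and $j=q$ shows that $v(P)$ is finite. Since $v(P)\geq v(s)+v(P/s)$, so is $v(s)$.

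Now let $0\neq h\in R$ and define
\[
v_h(s):=\lim_{l\to\infty}\bigl(v(sh^l)-lv(h)\bigr).
\]
The sequence is non-decreasing, so $v_h\geq v$. The function $v_h$ satisfies the conditions of Step 1; for \eqref{e-compatible}, use that $\phi^e(\theta sh^{ql})=h^l\phi^e(\theta s)$. By maximality $v_h=v$, and therefore $v(sh)=v(s)+v(h)$.

Thus $v$ extends to a real valuation of $E$. It is trivial on $\K$, because $v\geq w=0$ on $\K^\times$. Clearing denominators by $q$-th powers, we see that \eqref{e-compatible} holds for all $s\in E$.

\emph{Step 3: the valuation is trivial.} Suppose that it is not. Since $Y$ is proper over $\K$, the valuation has a centre $\zeta'\in Y$, and there is a non-zero $u\in\cO_{Y,\zeta'}$ with $v(u)>0$. For a $\Q$-Cartier divisor $D$, let $v(D)$ be the value of a local equation at the centre.

Strong $F$-regularity of $(Y,\Delta_Y^+)$, applied to $\Div u$, gives $q_0=p^{e_0}$ and $\xi\in E$ with $\phi^{e_0}(\xi)=1$ and
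\[
\Div\xi+(1-q_0)K_Y\geq(q_0-1)\Delta_Y+\Div u
\]
near $\zeta'$. Hence $v(\xi)+(q_0-1)v(L)\geq v(u)$. If $q=p^e$ is a power of $q_0$, then $\xi_q:=\xi^{(q-1)/(q_0-1)}$ satisfies $\phi^e(\xi_q)=1$.

Take $\theta_q$ as in \eqref{e-theta} with $\zeta=\sigma(\zeta')$. Then $v(\vartheta)=-Nv(L+\varepsilon A)\leq-Nv(L)$. By \eqref{e-compatible} with $s=\xi_q/\theta_q$,
\[
0\geq v(\xi_q)-v(\theta_q)-(j_q+1)c-\beta.
\]
Divide by $q$ and let $q\to\infty$. The terms involving $v(L)$ cancel, and we get
\[
0\geq\frac{v(u)}{q_0-1}-\varepsilon c.
\]
This is false for small $\varepsilon$. So $v$ is trivial, and $w\leq v=0$ on $R\setminus\{0\}$.
\end{proof}

\begin{corollary}\label{c-lower}
For $I\in\mathbb Z_{\geq0}^n$ and $m>2|I|$, we have $\lambda_m(x^I)\geq(m-1)c$.
\end{corollary}

\begin{proof}
The divisor $A':=2A+\Div x_i\geq A$ is large, and multiplication by $x_i^l$ identifies $\cO_X(lA')$ with $\cO_X(2lA)$. So $c(A')=\hl_2(x_i)$. Proposition \ref{p-upper}, applied to $A'$ and its section $x_i^{-1}$, gives $2c=\hl_2(1)\leq\hl_2(x_i)$. Taking products, we find $\hl_{m-1}(x^I)\geq(m-1)c$. We conclude by \eqref{e-shift}.
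\end{proof}

Proposition \ref{p-upper} only concerns sections defined over $\K$. The geometric generic fibre may be non-reduced, and a priori nilpotent sections over $\K_\infty$ could have larger slope. Lemma \ref{l-flag}$(b)$ rules this out.

\begin{theorem}\label{t-slopes}
In Set-up \ref{setup}, $\deg K_Z=0$ and $\mu^+(f_*\cO_X(-lK_X))\leq0$ for all $l>0$.
\end{theorem}

\begin{proof}
Let $m:=2n+1$ and $\cG:=f_*\cO_X(mA)$. Let $W$, $\delta$ and $\gamma$ be attached to $\cG$ as in Lemma \ref{l-flag}. Note that $\delta\leq\beta$.

Let $0\leq j\leq q$ and $0\neq\theta\in H^0(X_\eta,(1-q)K_X+jA)$, and write $\lambda(\theta)$ for $\lambda_{(1-q)K_X+jA}(\theta)$. The elements $\theta x^I$ with $I\in\{0,\dots,q-1\}^n$ span $E$ over $E^q$, so $s:=\phi^e(\theta x^I)$ is non-zero for one of them. As $qm-j>2|I|$, we have $s\in R_m$, and Corollary \ref{c-lower} gives $\lambda_{qm-j}(x^I)\geq(qm-j-1)c$. By Proposition \ref{p-cartier}, $s=\tau(y)$ for some non-zero $y\in\cG_\infty$ with
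\begin{equation}\label{e-y}
\lambda(y)\geq mc+\beta+\frac{\lambda(\theta)-(j+1)c-\beta}{q}.
\end{equation}

We claim that $W=Z$. Take $\theta=\theta_q$ and $j=j_q$ from \eqref{e-theta}, so that $\lambda(\theta)\geq0$. For $\varepsilon$ small and $q$ large, \eqref{e-y} gives $\lambda(y)>mc+\delta-\gamma$. Let $a\in k(W)$ and $s':=\tau(ay)\in R_m$. By Lemma \ref{l-flag}$(b)$, $\lambda(s'-as)>mc$.

Choose a power $q'$ of $p$ with $a^{q'}\in\K$. In the ring $R\otimes_\K\K_\infty$, the element
\[
(s'-as)^{q'}=s'^{\,q'}-a^{q'}s^{q'}
\]
lies in $R_{mq'}$, and the value of $\lambda_{mq'}$ on it exceeds $mq'c$. By Proposition \ref{p-upper}, it is zero. So $s'/s\in E$ is a $q'$-th root of $a^{q'}$. Since $\K$ is algebraically closed in $E$, it follows that $a\in\K$. This proves the claim.

The filtration of $\cG$ is thus defined over $\K$, and Proposition \ref{p-upper} gives $\mu^+(\cG)\leq mc$. For every $\theta$ as above, \eqref{e-y} now implies
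\begin{equation}\label{e-final}
\lambda(\theta)+(q-1)\beta\leq(j+1)c.
\end{equation}
Taking $\theta=\theta_q$ and letting $q\to\infty$, we find $\beta\leq\varepsilon c$ for all small $\varepsilon$. Hence $\beta=0$.

By Lemma \ref{l-flag}$(c)$ and assumption $(iii)$, the filtration of every torsion-free sheaf on $Z$ is now defined over $\K$. So it suffices to bound $\lambda_{-lK_X}(h)$ for non-zero $h\in H^0(X_\eta,-lK_X)$. Apply \eqref{e-final} with $\theta=h^{\lfloor(q-1)/l\rfloor}$ and $j=l$. This gives
\[
\lfloor(q-1)/l\rfloor\,\lambda_{-lK_X}(h)\leq(l+1)c
\]
for all large $q$, whence $\lambda_{-lK_X}(h)\leq0$.
\end{proof}

The next result plays the role of the injectivity theorems of \cite{EG,Cha,Ben}.

\begin{corollary}\label{c-injective}
In Set-up \ref{setup}, suppose that $\alpha=(g^*H_T)^r\cdot H_1\cdots H_{d-r-1}$, where $g\colon Z\to T$ is a fibration with $r=\dim T<d$ and the divisors $H_T$, $H_i$ are very ample. Then, for every pair $(X,\Delta')$,
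\[
\kappa(X,-(K_X+\Delta'))\leq\kappa(X_\eta,-(K_X+\Delta')_\eta)+\dim T.
\]
\end{corollary}

\begin{proof}
Let $s,s_1,\dots,s_b\in H^0(X,-lK_X)$, where the $s_i$ are linearly independent over $\K$ and $s=\sum a_is_i$ with $a_i\in\K$. These sections generate a subsheaf $\cE\subseteq f_*\cO_X(-lK_X)$ of rank $b$, and $\deg\cE\leq0$ by Theorem \ref{t-slopes}.

By Cramer's rule, each non-zero $a_i$ is a ratio of two non-zero global sections of $\det\cE$. A prime divisor that dominates $T$ has positive degree, so these sections have no zeros on the generic fibre of $g$. Therefore $a_i\in k(T)$.

Thus global sections of $-lK_X$ that are linearly dependent over $\K$ are already linearly dependent over $k(T)$. Sections of multiples of $-(K_X+\Delta')$ are sections of the same multiples of $-K_X$. Applying the above to monomials in such sections, we see that algebraic dependence over $\K$ implies algebraic dependence over $k(T)$. The inequality follows by comparing transcendence degrees.
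\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $Z=\PP^1$, then \eqref{e-main} is Easy Additivity. So assume that $Z$ is not uniruled. By Lemma \ref{l-nonneg} with $T$ a point, we are in Set-up \ref{setup} for every product $\alpha$ of very ample divisors.

Theorem \ref{t-slopes} gives $K_Z\cdot\alpha=0$ for all such $\alpha$. By multilinearity and the Hodge index theorem, $K_Z\equiv0$. Hence $K_Z\sim_\Q0$ by Proposition \ref{p-torsion}, and \eqref{e-main} follows from Corollary \ref{c-injective}.

If $\B(L)$ does not dominate $Z$, then the global sections of some multiple of $L$ define a base point free system on $X_\eta$. Its image has dimension $\kappa(X_\eta,L_\eta)$, which gives the opposite inequality.
\end{proof}

\begin{remark}
The proof gives two further cases of \eqref{e-main}.
\begin{itemize}
\item[(a)] Conditions $(i)$ and $(ii)$ of Theorem \ref{t-main} can be replaced by the existence of an effective $\Gamma\sim_\Q L$ such that $(X,\Delta+\Gamma)$ satisfies $(i)$. Indeed, apply Corollary \ref{c-injective} to this pair with $\Delta'=\Delta$. This corresponds to the hypothesis used in characteristic $0$ in \cite{BBC}.
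\item[(b)] Suppose that $-K_Z$ is semiample, with associated fibration $g\colon Z\to T$. Then $(iii)$ can be replaced either by the condition on $g$ in Lemma \ref{l-nonneg}, or by the condition that $Z$ is globally $F$-split. By Easy Additivity we may assume $\dim T<\dim Z$. In the second case, a splitting gives a non-zero map $\pi_*\cO_W\to\cO_Z$ for every cover, so $\deg K_W\geq\deg K_Z=0$. In both cases Corollary \ref{c-injective} applies.
\end{itemize}
\end{remark}

\section{Proof of \texorpdfstring{$C_{n,n-1}^-$ and $C_{3,m}^-$}{Cn,n-1- and C3,m-}}

In relative dimension one, the assumptions of Theorem \ref{t-three} force the geometric generic fibre to be klt. We can then use the following canonical bundle formula.

\begin{proposition}[{\cite[Proposition 3.2]{Wit}}]\label{p-wit}
Let $(X,\Theta)$ be a quasi-projective pair and let $f\colon X\to U$ be a projective morphism onto a normal variety with $f_*\cO_X=\cO_U$. Suppose that the geometric generic fibre is a smooth curve, that the pair induced on it is log canonical, and that $K_X+\Theta\sim_\Q f^*D$ with $D$ $\Q$-Cartier. Then $D-K_U$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.
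\end{proposition}

The argument below is the blow-up argument of \cite{EG,Cha,Ben}. We blow up a subvariety transverse to the anticanonical fibration of $Z$ instead of a point, so we never need to restrict to the fibres of that fibration.

\begin{proof}[Proof of Theorem \ref{t-three}]
In case $(a)$, the generic fibre has a log resolution and Theorem \ref{t-main} applies. Consider case $(b)$.

The regular curve $X_\eta$ satisfies $\deg(K_{X_\eta}+\Delta_\eta)\leq0$. If it has genus $0$, it is a regular conic, hence smooth because $p\neq2$. If it has genus $1$, it is smooth because $p\geq5$ \cite[Corollary 1.8]{PW}. Since $\deg\Delta_\eta\leq2$, every point of $\Delta_\eta$ has degree less than $p$, so it is separable over $\K$. Thus $\Delta$ has coefficients $<1$ on the geometric generic fibre.

For $m$ sufficiently divisible, choose three members of $|mL|$ that are disjoint on $X_\eta$ from each other and from $\Delta$. Let $\Gamma_0$ be their sum divided by $3m$. On the geometric generic fibre $\Gamma_0$ has coefficients at most $2/3$, so $\Delta+\Gamma_0$ has coefficients $<1$. By Proposition \ref{p-wit}, $r:=\kappa(Z,-K_Z)\geq0$. By Easy Additivity, we may assume that $r<\dim Z$.

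Choose $r+1$ algebraically independent sections of a multiple of $-K_Z$. Let $V\subseteq Z$ be a subvariety of dimension $r$ on which they remain independent, and which meets the open set over which $Z$ and $f$ are smooth. A component of a general complete intersection will do. The anticanonical ring is a domain, algebraic over the polynomial ring generated by these sections. Hence no non-zero section of a multiple of $-K_Z$ vanishes on $V$.

Suppose that \eqref{e-main} fails. Let $X_V$ be the component of $f^{-1}(V)$ that dominates $V$. Then $\kappa(X_V,L|_{X_V})\leq r+1$, and $\kappa(X_V,L|_{X_V})\leq r$ if $\deg L_\eta=0$. In either case $\kappa(X_V,L|_{X_V})<\kappa(X,L)$. So some Cartier divisor $\Gamma\in|lL|$ contains $X_V$.

Choose a smooth open set $U\subseteq Z$, with complement of codimension at least $2$, such that $V\cap U$ is smooth and non-empty and $f$ is smooth over $V\cap U$. Let $\rho\colon U'\to U$ be the blow-up of $V\cap U$, and let $G$ be the preimage of $V\cap U$. Let $X':=X\times_ZU'$, with projections $\nu$ and $f'$. Near $f'^{-1}(G)$ the morphism $f'$ is smooth, and elsewhere $\nu$ is an open immersion. So $X'$ is normal, $K_{X'/U'}=\nu^*K_{X/Z}$ and $\nu^*\Gamma\geq f'^*G$. For small $\varepsilon\in\Q_{>0}$, the divisor
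\[
\Theta:=\nu^*\bigl(\Delta+(1-\varepsilon l)\Gamma_0+\varepsilon\Gamma\bigr)-\varepsilon f'^*G
\]
is effective and has coefficients $<1$ on the geometric generic fibre. Moreover,
\[
K_{X'}+\Theta\sim_\Q f'^*(K_{U'}-\rho^*K_U-\varepsilon G).
\]
By Proposition \ref{p-wit}, a multiple of $-\rho^*K_U-\varepsilon G$ has a non-zero section. It gives a section of a multiple of $-K_U$ that vanishes along $V\cap U$. This section extends to $Z$, which contradicts the choice of $V$.
\end{proof}

\section{Counterexamples}

Like those of \cite{CEKZ,Ben}, our examples come from Tango--Raynaud surfaces. Instead of taking fibre powers of such a surface, we take a single fibre product with a $\PP^1$-bundle whose anticanonical divisor narrowly fails to be effective.

We recall the construction of \cite{Ray,Muk}, see also \cite[Section 5]{Ben}. Over any algebraically closed field of characteristic $p>0$, there is a smooth projective curve $C$ with a non-zero effective divisor $D$ such that $K_C\sim pD$. It carries a ruled surface $\rho\colon P\to C$ with a section $A_0$ and a smooth curve $B_0$ disjoint from $A_0$, such that
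\[
K_{P/C}\sim-2A_0+\rho^*D,\qquad B_0\sim p(A_0-\rho^*D).
\]
We define a fibration $h\colon S\to C$, a boundary $\Theta$ on $S$ and a divisor $G$ on $C$ as follows.
\begin{itemize}
\item If $p\geq5$, let $S:=P$, $\Theta:=\frac2pB_0$ and $G:=D$.
\item If $\{p,l\}=\{2,3\}$, one can arrange that $D=lG$ with $G$ effective. Then $A_0+B_0\sim lM$, where $M:=\frac{p+1}{l}A_0-p\rho^*G$. Let $S\to P$ be the associated cyclic cover of degree $l$, and let $\Theta:=0$. The divisor $K_{S/C}$ is the pullback of $K_{P/C}+(l-1)M\sim-\rho^*G$.
\end{itemize}
In all cases, $(S,\Theta)$ is log smooth and klt, the fibres of $h$ are integral curves, $K_C-G$ is linearly equivalent to an effective divisor, and
\begin{equation}\label{e-tango}
K_{S/C}+\Theta\sim_\Q-h^*G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-counter}]
Let $Y$ be a smooth projective variety with a generically \'etale morphism to $C^{d-1}$, where $d\geq2$. Regard $Y$ as a variety over $C$ through the first projection, and let $G_Y$ be the pullback of $G$. By the ramification formula, $N:=K_Y-G_Y$ is linearly equivalent to an effective divisor.

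Let $Z:=\PP_Y(\cO_Y\oplus\cO_Y(-N))$, let $\Sigma$ be the effective divisor in $|\cO_Z(1)|$ given by the first summand, and let $G_Z$ be the pullback of $G$. Then $K_Z\sim-2\Sigma+G_Z$. For all $m>0$,
\[
H^0(Z,-mK_Z)=\bigoplus_{i=0}^{2m}H^0(Y,-iN-mG_Y)=0,
\]
so $\kappa(Z,-K_Z)=-\infty$.

Let $X:=Z\times_CS$, let $f\colon X\to Z$ be the projection, and let $\Delta$ be the pullback of $\Theta$. The morphism $f$ is flat with integral geometric fibres, and $X$ is a Cartier divisor in the smooth variety $Z\times S$. It is smooth wherever one of $Z\to C$ and $h$ is smooth. The first of these morphisms is generically smooth, and the non-smooth locus of the second is finite over $C$. Hence $X$ is regular in codimension one, so it is normal and $f$ is a fibration. Over the smooth locus of $Z\to C$, the pair $(X,\Delta)$ is log smooth and klt.

By \eqref{e-tango},
\[
L=-(K_X+\Delta)\sim_\Q f^*(-K_Z+G_Z)\sim2f^*\Sigma.
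\]
Thus $\kappa(X,L)\geq0$, and $\B(L)\subseteq f^{-1}(\Sigma)$ does not dominate $Z$. Since $\kappa(Z,-K_Z)=-\infty$, inequality \eqref{e-main} fails.

For $(a)$, take $Y=C$. Then $Z\to C$ is smooth, so $X$ is a $\PP^1$-bundle over $S$ and $(X,\Delta)$ is log smooth and klt everywhere.

For $(b)$, let $d=\dim Z_0$ and choose a dominant map $Y_0\times\PP^1\dashrightarrow Z_0$ with $\dim Y_0=d-1$. The function fields of $Y_0$ and $C^{d-1}$ are both finite separable extensions of $k(t_1,\dots,t_{d-1})$. Taking a compositum and then a generically \'etale alteration \cite{dJ}, we find $Y$ as above with a dominant map to $Y_0$. Then $Z$ is birational to $Y\times\PP^1$, so it dominates $Z_0$.
\end{proof}

\begin{remark}
Klt cannot be weakened to log canonical in Theorem \ref{t-main}, by the same example as in characteristic $0$, compare \cite[Example 6.3]{EIM}. Let $Z$ be an elliptic curve, let $X=\PP(\cO_Z\oplus\cO_Z(-H))$ with $H$ very ample, and let $\Delta$ be the negative section. Then $L$ is semiample and big, while the right-hand side of \eqref{e-main} equals $1$.
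\end{remark}

\end{document}
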